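\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\JJ}{\mathbb J}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sD}{\mathsf D}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
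\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Div}{Div}

\title[Navier--Stokes--Fourier limit from Lenard--Balescu]{Incompressible Navier--Stokes--Fourier limit from the Lenard--Balescu equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the incompressible Navier--Stokes--Fourier limit for the spatially inhomogeneous Lenard--Balescu equation in $\R^3$. The interaction potential has a bounded nonnegative Fourier transform and need not be small. The collision kernel keeps its full nonlinear dependence on the dielectric function of the solution. The initial fluctuation may be arbitrarily large and ill prepared. For small Knudsen number $\eps$, the kinetic solution exists on every time interval on which the fluid solution is regular, including $[0,\infty)$, and the error is $O(\eps^\delta)$ for every $\delta<1/2$. Writing the collision operator through the Radon transform gives energy estimates that are uniform in $\eps$, although there is no spectral gap and the kernel depends on velocity derivatives of the unknown. An expansion along the manifold of Maxwellians identifies the convective fluxes. Dynamical screening survives in the limit only through the viscosity and the thermal diffusivity.
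\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Collisions in a weakly coupled plasma are described at two levels of accuracy. The Landau operator treats each grazing encounter as if the two particles were alone. The operator of Lenard \cite{Len60} and Balescu \cite{Bal60} also accounts for the polarization of the surrounding particles, which screens the interaction in a velocity-dependent way. Transport coefficients with this dynamical screening have long been computed by formal expansions; see, for example, \cite{WD69}. It is natural to ask whether solutions of the kinetic equation really follow the corresponding fluid equations.

The Lenard--Balescu operator acts on a distribution $F(v)$, $v\in\R^3$, by
\begin{equation}\label{eq:Q}
Q(F)=\nabla_v\cdot\int_{\R^3}B_F(v,v_*)\big(F(v_*)\nabla F(v)-F(v)\nabla F(v_*)\big)\dd v_* ,
\end{equation}
where the kernel and the dielectric function are
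\[
B_F(v,v_*)=\int_{\R^3}k\otimes k\,\frac{\hat V(|k|)^2\,\delta(k\cdot(v-v_*))}{|\mathfrak e_F(k,v)|^2}\dd k,\qquad
\mathfrak e_F(k,v)=1+\hat V(|k|)\int_{\R^3}\frac{k\cdot\nabla F(v_*)}{k\cdot(v-v_*)-i0}\dd v_* .
\]
Here $\hat V$ is the Fourier transform of the interaction potential. We assume only that
\begin{equation}\label{eq:V}
0\le \hat V\in L^\infty(0,\infty),\qquad 0<\int_0^\infty r^3\hat V(r)^2\dd r<\infty .
\end{equation}
This covers nonzero radial positive definite potentials in $L^1\cap\dot H^{1/2}$, the Yukawa potential with the usual cutoff at large wave numbers, and the Coulomb potential restricted to $0<k_0\le|k|\le k_1$.

The operator \eqref{eq:Q} conserves mass, momentum and energy, and it vanishes on Maxwellians. It is not polynomial in $F$, and its kernel depends on $\nabla_vF$ through a singular integral. In this paper we derive the incompressible Navier--Stokes--Fourier system from it, with no simplification of that dependence.

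\subsection{Main result}

We consider the diffusive scaling
\begin{equation}\label{eq:LB}
\eps\pa_tF+v\cdot\nabla_xF=\frac1\eps Q(F),\qquad (x,v)\in\R^3\times\R^3,\quad 0<\eps\le1,
\end{equation}
and write
\[
F=M(1+\eps f),\qquad M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]
The dependence of $f$ on $\eps$ is left implicit. Let $\la\cdot,\cdot\ra$ and $|\cdot|_M$ be the inner product and norm of $L^2_M:=L^2(M\dd v)$, and let $\|\cdot\|_M$ be the norm of $L^2_xL^2_M$. The orthogonal projection onto $\cN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$ is denoted by $P$. We set
\[
Pf=\rho+u\cdot v+\theta\,\frac{|v|^2-3}2,\qquad f^\perp=f-Pf,\qquad q=\frac35\theta-\frac25\rho .
\]
Fix an integer $N\ge10$. For $\gamma=(\alpha,\beta)$, let $\pa^\gamma=\pa_x^\alpha\pa_v^\beta$ and
\[
w_\gamma=\la v\ra^{N-|\alpha|-2|\beta|},\qquad \|f\|_\HH^2=\sum_{|\gamma|\le N}\|w_\gamma\pa^\gamma f\|_M^2 ,
\]
where $\la v\ra=(1+|v|^2)^{1/2}$. The corresponding dissipation space $\DD$ is introduced in Section \ref{ssec:structure}. The limiting system is
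\begin{equation}\label{eq:NSF}
\begin{cases}
\pa_t\fu+\fu\cdot\nabla_x\fu+\nabla_x\mathfrak p=\nu\Delta_x\fu,\qquad \nabla_x\cdot\fu=0,\\
\pa_t\vartheta+\fu\cdot\nabla_x\vartheta=\kappa\Delta_x\vartheta ,
\end{cases}
\end{equation}
where $\nu,\kappa>0$ are defined in \eqref{eq:nukappa} from the linearized Lenard--Balescu operator. We write $\PP$ for the Leray projection.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:V} and let $0<T\le\infty$. Let $(\fu,\vartheta)$ solve \eqref{eq:NSF} on $[0,T)$ with initial value $(\fu_0,\vartheta_0)$, and suppose that
\begin{equation}\label{eq:reg}
(\fu,\vartheta)\in L^\infty(0,T;H^N),\qquad \nabla_x(\fu,\vartheta)\in L^2(0,T;H^{N-1}).
\end{equation}
For every $R>0$ there is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $f_0\in\HH$ satisfy
\[
\|f_0\|_\HH\le R,\qquad e_0:=\|(\PP u_0-\fu_0,\;q_0-\vartheta_0)\|_{H^1}\le\eps_0 ,
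\]
where $u_0$ and $q_0$ are the moments of $f_0$. Then \eqref{eq:LB} has a unique solution $F=M(1+\eps f)$ with $f(0)=f_0$ and $f\in C([0,T);\HH)\cap L^2_{\rm loc}([0,T);\DD)$. It is nonnegative if $F(0)\ge0$, and
\begin{equation}\label{eq:main1}
\sup_{0\le t<T}\|f(t)\|_\HH+\frac1\eps\|f^\perp\|_{L^2(0,T;\DD)}\le C .
\end{equation}
For every $0<\delta<1/2$,
\begin{equation}\label{eq:main2}
\Big\|f-\Big(\fu\cdot v+\vartheta\,\frac{|v|^2-5}2\Big)\Big\|_{L^2(0,T;L^\infty_xL^2_M)}\le C_\delta(\eps^\delta+e_0).
\end{equation}
More precisely,
\begin{align}
\sup_{0\le t<T}\|(\PP u-\fu,\;q-\vartheta)(t)\|_{H^1}&\le C_\delta(\eps^\delta+e_0),\label{eq:main3}\\
\|(\rho+\theta,\;(I-\PP)u)\|_{L^2(0,T;W^{1,\infty})}&\le C_\delta\,\eps^\delta.\label{eq:main4}
\end{align}
The constants $\eps_0$, $C$ and $C_\delta$ depend only on $\hat V$, $N$, $R$ and the norms in \eqref{eq:reg}, and $C_\delta$ also on $\delta$.
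\end{theorem}

\begin{remark}
The acoustic and microscopic parts of $f_0$ are restricted only by the arbitrary bound $R$. Every $(\fu_0,\vartheta_0)\in H^N$ with $\nabla_x\cdot\fu_0=0$ is attained by nonnegative kinetic data with $e_0=0$: take $f_0=\fu_0\cdot\chi_1(v)+\vartheta_0\chi_2(v)$, where $\chi_1,\chi_2\in C_c^\infty$ have the required moments. Condition \eqref{eq:reg} holds for every $T$ below the lifespan of the strong solution of \eqref{eq:NSF}. If that solution is global, it holds with $T=\infty$, because $\|\fu\|_{L^2}\|\nabla_x\fu\|_{L^2}$ is small at some time and the classical small-data theory applies from then on. Thus every global strong solution of \eqref{eq:NSF} in $H^N$, whatever its size, is a limit of global solutions of \eqref{eq:LB}.
\end{remark}

\begin{remark}
The Coulomb potential with no cutoff at small wave numbers does not satisfy \eqref{eq:V}, and we make no claim about it. In that case the kernel is already unbounded at the Maxwellian \cite{Str07}.
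\end{remark}

\subsection{Related results}

For the Boltzmann equation, the incompressible limit was formulated in \cite{BGL91}. It was proved for smooth solutions in \cite{DEL89,BU91} and for renormalized solutions in \cite{GS04}. Gallagher and Tristani \cite{GT20} showed that for large ill-prepared data the kinetic solution lives as long as the fluid solution. Theorem \ref{thm:main} is a statement of this type. For the Landau equation, we refer to \cite{Guo06} for the diffusive expansion on the torus and to \cite{Rac21,CRT22} for hard and moderately soft potentials. The non-cutoff Boltzmann equation is treated in \cite{CC23}.

Collision operators that are not bilinear have been considered only recently. Gervais \cite{Ger26} extended the spectral approach of \cite{GL24} to an abstract class that contains the BGK, nonlinear Fokker--Planck and Boltzmann--Fermi--Dirac equations. That framework needs a spectral gap and an energy norm without velocity derivatives. Neither is available for \eqref{eq:Q}. Choi, Hwang and Hyun \cite{CHH26} obtained the limit for small solutions of a quantum Fokker--Planck equation with self-consistent coefficients. They found the convective fluxes by expanding the manifold of local equilibria to second order and pairing the result with solutions of microscopic auxiliary equations. The present paper grew out of that argument, whose underlying identity goes back to \cite{BGL91}.

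The rigorous theory of the Lenard--Balescu equation is much younger. Strain \cite{Str07} studied the linearized Coulomb operator. Duerinckx and Saint-Raymond \cite{DS21} obtained the operator as a correction to mean-field theory on short time scales. Duerinckx and Winter \cite{DW23} proved well-posedness of the spatially homogeneous equation for smooth potentials. The closest result to ours is due to Jung and Nguyen \cite{JN26}, who constructed global solutions of the inhomogeneous equation near a Maxwellian in a periodic box and proved their relaxation. Their result concerns a fixed Knudsen number.

As far as we know, Theorem \ref{thm:main} is the first hydrodynamic limit proved for the Lenard--Balescu equation. Along the way we obtain global well-posedness near a Maxwellian in the whole space, uniformly for $0<\eps\le1$; see Corollary \ref{cor:small}.

\subsection{Strategy of the proof and organization of the paper}

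The first difficulty is the dependence of $B_F$ on $\nabla_vF$. We write $Q$ as a superposition, over $n\in\Sp$, of one-dimensional diffusions in the direction $n$. All coefficients then depend on $v$ only through $s=n\cdot v$, and the nonlocality is reduced to Radon and Cauchy transforms. A coefficient carrying few derivatives is bounded. One carrying many derivatives is only square integrable in $s$, but the remaining factor then has a trace on every plane $n\cdot v=s$. We combine this alternative with derivative-dependent weights in the manner of Guo \cite{Guo02,Guo12} and a Kawashima-type functional \cite{Kaw90}. The result is an energy inequality with no loss of derivatives, in which growth is governed by $\int\|Pf\|_{W^{N-4,\infty}}^2\dd t$ alone.

The second difficulty is the quadratic part of $Q$, which includes the first variation of the dielectric function. Following \cite{CHH26}, we avoid computing it. The collision flux vanishes on every Maxwellian, whatever the screening factor. Expanding this identity to second order gives the convective terms, and shows that the variation of the screening is an $O(\eps)$ error.

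Finally, large data require more than compactness. The acoustic modes disperse, as in the low Mach number limit \cite{DG99}, and we make this estimate uniform in time by using the kinetic dissipation. After an $O(\eps)$ correction, the other modes solve \eqref{eq:NSF} with a small force. A stability estimate then controls the quantity that governs the energy, and a continuity argument closes the proof.

Section \ref{sec:uniform} contains the estimates for the collision operator and the energy inequality. Section \ref{sec:disp} treats the acoustic modes. In Section \ref{sec:NSF} we identify the fluxes and prove Theorem \ref{thm:main}. Local existence and positivity are proved in Appendix \ref{app:local}.

\section{Uniform estimates for the rescaled equation}\label{sec:uniform}

In this section, constants depend only on $\hat V$, $N$ and the exponents of the weights that appear.

\subsection{Structure of the collision operator}\label{ssec:structure}

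For $n\in\Sp$, let $\pa_n=n\cdot\nabla_v$. We use the Radon and Cauchy transforms
\[
\cR G(n,s)=\int_{\{n\cdot v=s\}}G,\qquad \cC\phi(s)=\int_\R\frac{\phi(s')}{s-s'-i0}\dd s' .
\]
The operator $\cC$ is a bounded Fourier multiplier on $L^2(\R)$, and $\operatorname{Im}\cC\phi=\pi\phi$ for real $\phi$. A function of $(n,s)$ is also regarded as a function of $(n,v)$ through $s=n\cdot v$, so that $\pa_v^\beta$ acts on it as $n^\beta\pa_s^{|\beta|}$. Setting $k=rn$ in \eqref{eq:Q}, we find
\begin{equation}\label{eq:QRadon}
Q(F)=\int_{\Sp}\pa_n\big\{S_F\,(\cR F\,\pa_nF-F\,\pa_s\cR F)\big\}\dd n ,
\end{equation}
where
\[
S_F=\Phi(\cC\pa_s\cR F),\qquad \Phi(\zeta)=\int_0^\infty\frac{r^3\hat V(r)^2}{|1+\hat V(r)\zeta|^2}\dd r .
\]
Let $m(s)=\cR M=(2\pi)^{-1/2}e^{-s^2/2}$, $\Psi_0=\cC m'$ and $S_0=\Phi(\Psi_0)$. The following stability property of the Maxwellian is well known; compare \cite[Lemma 2.1]{DW23}.

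\begin{lemma}\label{lem:Phi}
All derivatives of $\Psi_0$ are bounded. On a neighborhood of the closure of $\Psi_0(\R)$ in $\mathbb C\simeq\R^2$, the function $\Phi$ is smooth, has bounded derivatives, and lies between two positive constants.
\end{lemma}

\begin{proof}
Since $\Psi_0\in H^k(\R)$ for all $k$, its derivatives are bounded and it tends to zero at infinity. Moreover, $\operatorname{Im}\Psi_0=\pi m'$ vanishes only at $s=0$, where $\Psi_0(0)=1$. The closure of $\Psi_0(\R)$ is therefore compact and disjoint from $(-\infty,0)$. Hence $|1+a\zeta|$ is bounded above and below for $0\le a\le\|\hat V\|_{L^\infty}$ and $\zeta$ near this set. The claim follows from \eqref{eq:V} by differentiating under the integral.
\end{proof}

Let $\bar c=\cR(Mc)/m$ be the Gaussian average of $c$ over the plane $n\cdot v=s$. Then $\pa_s\bar c=\overline{\pa_nc}$. We define
\[
\sD c=\pa_nc-\pa_s\bar c,\qquad \sW(c)=\bar c\,\pa_nc-c\,\pa_s\bar c,\qquad \Div j=\int_{\Sp}(\pa_n-n\cdot v)\,j(n,v)\dd n ,
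\]
so that
\begin{equation}\label{eq:ibp}
\la\Div j,c\ra=-\iint j\,\pa_nc\,M\dd n\dd v .
\end{equation}
For $F=Ma$, the expression in parentheses in \eqref{eq:QRadon} equals $mM\,\sW(a)$, and
\begin{equation}\label{eq:Wexp}
\sW(1+\eps f)=\eps\,\sD f+\eps^2\,\sW(f).
\end{equation}
Introduce the linear quantities
\[
Y(f)=(Y_1,Y_2,Y_3)=\big(\cC\pa_s(m\bar f),\;m^{2/3}\bar f,\;m^{2/3}\pa_s\bar f\big).
\]
Then $S_F=S_0+\eps S_1$, where $S_1=\int_0^1D\Phi(\Psi_0+\tau\eps Y_1)Y_1\dd\tau$. Equation \eqref{eq:LB} becomes
\begin{equation}\label{eq:f}
\eps\pa_tf+v\cdot\nabla_xf=\frac1\eps Lf+\Div J(f),
\end{equation}
with
\begin{equation}\label{eq:LJ}
Lf=\Div(S_0m\,\sD f),\qquad J(f)=m\big\{S_1\,\sD f+(S_0+\eps S_1)\,\sW(f)\big\}.
\end{equation}
If $\chi\in\cN$, then $\pa_n\chi$ depends only on $(n,s)$. Since $\sD f$ and $\sW(f)$ have zero average on each plane, \eqref{eq:ibp} gives
\begin{equation}\label{eq:cons}
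LP=PL=0,\qquad P\Div J(f)=0,\qquad \fB(f,c):=-\la Lf,c\ra=\iint S_0m\,\sD f\,\sD c\,M\dd n\dd v .
\end{equation}

For a weight $w=\la v\ra^\ell$, $\ell\in\R$, we use the velocity norms
\[
|c|_{D,w}^2=\iint w^2m^{1/3}\big(|\pa_nc|^2+c^2\big)M\dd n\dd v,\quad
|j|_{*,w}^2=\iint w^2m^{-1/3}j^2M\dd n\dd v,\quad
|c|_\flat^2=\int c^2M^{5/4}\dd v .
\]
We omit $w$ when $w=1$, and double bars indicate an additional $L^2_x$ norm. Set
\[
\|f\|_\DD^2=\sum_{|\gamma|\le N}\|\pa^\gamma f\|_{D,w_\gamma}^2,\qquad \|j\|_\JJ^2=\sum_{|\gamma|\le N}\|\pa^\gamma j\|_{*,w_\gamma}^2 .
\]
Let $\xi_\parallel$ and $\xi_\perp$ be the components of $\xi\in\R^3$ along and across $v$. Spherical coordinates with axis $v$ show that, for each $a>0$,
\begin{equation}\label{eq:sphere}
\int_{\Sp}m^a\dd n\simeq\la v\ra^{-1},\qquad \int_{\Sp}m^a|n\cdot\xi|^2\dd n\simeq\la v\ra^{-3}|\xi_\parallel|^2+\la v\ra^{-1}|\xi_\perp|^2 .
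\end{equation}
Thus $m^{1/3}$ may be replaced by any positive power of $m$ in the definition of $|c|_{D,w}$. Also,
\begin{equation}\label{eq:Dlow}
|\la v\ra^{-1/2}wc|_M+|c|_\flat+|\nabla_vc|_\flat\ls|c|_{D,w}\simeq|wc|_D .
\end{equation}
Since $\pa_v^\beta\Div j=\Div\pa_v^\beta j-\sum_i\beta_i\int n_i\pa_v^{\beta-e_i}j\dd n$, formula \eqref{eq:ibp} yields
\begin{equation}\label{eq:dual}
|\la\pa_v^\beta\Div j,w^2c\ra|\ls\sum_{\beta'\le\beta}|\pa_v^{\beta'}j|_{*,w}\,|c|_{D,w}.
\end{equation}

For $a=a(n,s)$, write $[a]_p=\sup_n\|a(n,\cdot)\|_{L^p(\R)}$.

\begin{lemma}\label{lem:basic}
Let $a=a(n,s)$, $c=c(v)$, $k\ge0$, and let $X$ be either $c$ or $\pa_nc$. Then
\begin{gather}
[\la s\ra^km^{2/3}\bar c]_2\ls|c|_\flat,\qquad |a|_{*,w}\ls\|a\|_{L^2(\Sp\times\R)}\ls[a]_2,\label{eq:b1}\\
|m^{1/4}aX|_{*,w}\ls[a]_\infty|c|_{D,w},\label{eq:b2}\\
|m^{1/4}aX|_{*,w}\ls[a]_2\sum_{|\beta|\le2}|\la v\ra^{1/2}w\,\pa_v^\beta c|_M .\label{eq:b3}
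\end{gather}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality on a plane gives $m^{5/4}\bar c^2\ls\cR(c^2M^{5/4})$. This proves the first bound in \eqref{eq:b1}. The second follows from $\cR(w^2M)\ls m^{1/3}$. Estimate \eqref{eq:b2} follows from \eqref{eq:sphere} with exponent $1/6$. For \eqref{eq:b3}, integrate first over the plane $n\cdot v=s$ and use the trace inequality
\[
\cR(w^2X^2M)(n,s)\le\int|\pa_n(w^2X^2M)|\dd v\ls\int w^2\big(\la v\ra X^2+|\nabla_vX|^2\big)M\dd v. \qedhere
\]
\end{proof}

\subsection{Estimates for the linearized operator}

The identity $\int_{\Sp}n\otimes n\,\delta(n\cdot z)\dd n=\pi|z|^{-1}(I-z\otimes z/|z|^2)$ gives
\[
\iint m|\sD c|^2M\dd n\dd v=\frac\pi2\iint\frac{|(v-v_*)\wedge(\nabla c(v)-\nabla c(v_*))|^2}{|v-v_*|^3}M(v)M(v_*)\dd v\dd v_* .
\]
This is the Dirichlet form of the linearized Landau operator with Coulomb potential. By \cite[Lemma 5 and Corollary 1]{Guo02}, it is bounded below by a positive multiple of
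\[
\int\big(\la v\ra^{-3}|(\nabla g)_\parallel|^2+\la v\ra^{-1}|(\nabla g)_\perp|^2+\la v\ra^{-1}g^2\big)\dd v,\qquad g=\sqrt M\,c^\perp .
\]
We have $\sqrt M\,\nabla c^\perp=\nabla g+vg/2$ and $S_0\simeq1$. With \eqref{eq:sphere}, it follows that
\begin{equation}\label{eq:coer}
\fB(c,c)\simeq|c^\perp|_D^2 .
\end{equation}
The upper bound holds because $\sD c$ is $\pa_nc$ minus its conditional mean.

\begin{lemma}\label{lem:Lw}
For each $w=\la v\ra^\ell$ and each $\beta$, there are $\lambda,C>0$ such that
\[
-\la\pa_v^\beta Lc,w^2\pa_v^\beta c\ra\ge\lambda|\pa_v^\beta c|_{D,w}^2-C\sum_{\beta'<\beta}|\pa_v^{\beta'}c|_{D,w}^2-C\sum_{|\beta'|\le|\beta|}|\pa_v^{\beta'}c|_\flat^2 .
\]
\end{lemma}

\begin{proof}
Put $h=\pa_v^\beta c$ and split $Lc=\Div(S_0m\,\pa_nc)-\Div(S_0m\,\pa_s\bar c)$. When all derivatives fall on $c$, the first part contributes
\[
\iint S_0m\big(|\pa_n(wh)|^2-|\pa_nw|^2h^2\big)M\dd n\dd v\ge\fB(wh,wh)-C|\la v\ra^{-3/2}wh|_M^2 .
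\]
By \eqref{eq:coer} and $|P(wh)|_D\ls|h|_\flat$, the first term on the right is at least $2\lambda'|h|_{D,w}^2-C|h|_\flat^2$ for some $\lambda'>0$. Separating large from bounded velocities and using \eqref{eq:Dlow}, we bound the second by $\lambda'|h|_{D,w}^2+C|h|_\flat^2$. The other terms from the first part contain $\pa_n\pa_v^{\beta'}c$ with $\beta'<\beta$, multiplied by a coefficient of size $O(m^{1/4})$. By \eqref{eq:b2}, they are bounded by $C|\pa_v^{\beta'}c|_{D,w}|h|_{D,w}$.

For the second part, the Fourier slice theorem gives
\[
\|\pa_s^{k+1}\cR G\|_{L^2(\Sp\times\R)}=C\|G\|_{\dot H^k(\R^3)} .
\]
Since $m\,\pa_s\bar c=\pa_s\cR(Mc)+sm\bar c$, this identity and \eqref{eq:b1} imply
\[
\|\pa_s^k(S_0m\,\pa_s\bar c)\|_{L^2(\Sp\times\R)}\ls\sum_{|\beta'|\le k}|\pa_v^{\beta'}c|_\flat .
\]
We conclude with \eqref{eq:dual}, \eqref{eq:b1} and Young's inequality.
\end{proof}

\begin{lemma}\label{lem:lin}
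Let $g$ be a smooth solution, with $\sqrt M g$ rapidly decaying, of
\begin{equation}\label{eq:lin}
\eps\pa_tg+v\cdot\nabla_xg=\frac1\eps Lg+\Div j+G .
\end{equation}
For $\gamma=(\alpha,\beta)$ with $|\gamma|\le N$,
\[
\ddt\|w_\gamma\pa^\gamma g\|_M^2+\frac\lambda{\eps^2}\|\pa^\gamma g\|_{D,w_\gamma}^2\le\frac C{\eps^2}\mathcal X_\gamma+C\|j\|_\JJ^2+C\|\la v\ra^{1/2}w_\gamma\pa^\gamma G\|_M^2 ,
\]
where
\[
\mathcal X_\gamma=\|\pa_x^\alpha g\|_\flat^2\quad\text{if }\beta=0,\qquad
\mathcal X_\gamma=\sum_{|\gamma'|\le N,\ |\beta'|<|\beta|}\|\pa^{\gamma'}g\|_{D,w_{\gamma'}}^2\quad\text{if }\beta\ne0 .
\]
\end{lemma}

\begin{proof}
Apply $\pa^\gamma$ and pair with $\eps^{-1}w_\gamma^2\pa^\gamma g$. We use Lemma \ref{lem:Lw} for $L$, \eqref{eq:dual} for $j$, and \eqref{eq:Dlow} for $G$, noting that $w_{\gamma'}\ge w_\gamma$ when $\gamma'\le\gamma$. If $\beta\ne0$, then \eqref{eq:Dlow} bounds the $\flat$-norms in Lemma \ref{lem:Lw} by $\mathcal X_\gamma$. The transport term leaves only the commutators $\beta_i\pa^{\gamma'}g$ with $\gamma'=(\alpha+e_i,\beta-e_i)$. Since $w_{\gamma'}=\la v\ra w_\gamma$, their contribution is at most $C\eps^{-1}\|\pa^{\gamma'}g\|_{D,w_{\gamma'}}\|\pa^\gamma g\|_{D,w_\gamma}$. Young's inequality finishes the proof.
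\end{proof}

\subsection{Estimates for the nonlinear flux}

Define
\[
\cK(f)=\|(\rho,u,\theta)\|_{W^{N-4,\infty}},\qquad
\Lambda(f)=\cK(f)+\sum_{|\gamma|\le N}\|\la v\ra^{-1/2}w_\gamma\pa^\gamma f^\perp\|_M .
\]
Since $\|Pf\|_\HH\simeq\|Pf\|_\DD\simeq\|(\rho,u,\theta)\|_{H^N}$, we have
\begin{equation}\label{eq:Lambda}
\Lambda(f)\ls\|f\|_\HH,\qquad \Lambda(f)\ls\cK(f)+\|f^\perp\|_\DD .
\end{equation}

\begin{lemma}\label{lem:J}
There is $\delta_1>0$ such that, if $\eps\Lambda(f)\le\delta_1$ and $\eps\Lambda(g)\le\delta_1$, then
\begin{equation}\label{eq:Jlip}
\|J(f)-J(g)\|_\JJ\ls\big(\Lambda(f)+\Lambda(g)\big)\|f-g\|_\DD+\Lambda(f-g)\big(\|f\|_\DD+\|g\|_\DD\big).
\end{equation}
In particular,
\begin{equation}\label{eq:J}
\|J(f)\|_\JJ\ls\|f\|_\HH\big(\cK(f)+\|f^\perp\|_\DD\big),\qquad \|J(f)-J(Pf)\|_\JJ\ls\|f\|_\HH\|f^\perp\|_\DD .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. The individual factors.}
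By \eqref{eq:b1} and the boundedness of $\cC$,
\[
[\pa_x^\alpha\pa_s^kY(f)]_2\ls\sum_{|\beta|\le k+1}|\pa_x^\alpha\pa_v^\beta f|_\flat .
\]
Together with \eqref{eq:Dlow} and the embeddings $H^1_s\subset L^\infty_s$ and $H^2_x\subset L^\infty_x$, this gives
\begin{equation}\label{eq:Y}
\big\|[\pa^\gamma Y(f)]_2\big\|_{L^2_x}\ls\|f\|_\DD\quad(|\gamma|\le N),\qquad
\sup_x\,[\pa^\gamma Y(f)]_\infty\ls\Lambda(f)\quad(|\gamma|\le N-4).
\end{equation}
We choose $\delta_1\le1$ so that $\Psi_0+\tau\eps Y_1$, $0\le\tau\le1$, stays in the neighborhood given by Lemma \ref{lem:Phi}.

Next, let $\gamma_0\le\gamma$, $|\gamma|\le N$ and $|\gamma-\gamma_0|\ge N-3$, so that $|\gamma_0|\le3$. We claim that
\begin{equation}\label{eq:low}
\sup_x\sum_{|\beta|\le2}|\la v\ra^{1/2}w_\gamma\,\pa_v^\beta\pa^{\gamma_0}f|_M\ls\Lambda(f).
\end{equation}
This is clear for $Pf$. For $f^\perp$, the Sobolev embedding leads to indices $\gamma'$ obtained from $\gamma_0$ by adding at most two derivatives in $x$ and two in $v$. They satisfy $|\gamma'|\le7$ and
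\[
w_{\gamma'}\ge\la v\ra^{-6}w_{\gamma_0}\ge\la v\ra^{N-9}w_\gamma\ge\la v\ra w_\gamma ,
\]
which proves \eqref{eq:low}.

\textbf{Step 2. Products.}
By \eqref{eq:LJ},
\[
J(f)=m^{1/3}\big\{(m^{2/3}S_1+S_FY_2)\,\pa_nf-S_FY_3\,f-S_1Y_3\big\}.
\]
Thus $J(f)$ is a finite sum of terms $m^{1/3}\mathcal G(s,\eps Y)\,Y'X$. Here $\mathcal G$ is smooth with bounded derivatives, $Y'$ is a real component of $Y$, and $X\in\{f,\pa_nf,Y_3\}$. By the chain rule, for $|\gamma|\le N$, the function $|\pa^\gamma J(f)|$ is bounded by a finite sum of terms
\begin{equation}\label{eq:term}
C\,m^{1/4}\eps^{k-1}|\pa^{\gamma_1}Y|\cdots|\pa^{\gamma_k}Y|\,|\pa^{\gamma_0}X|,\qquad k\ge1,\quad\gamma_0+\dots+\gamma_k\le\gamma .
\end{equation}
We estimate \eqref{eq:term} in $\|\cdot\|_{*,w_\gamma}$.

Suppose first that $|\gamma_i|\le N-4$ for all $i\ge1$. We bound these $k$ factors by the second estimate in \eqref{eq:Y}. For the last factor we use \eqref{eq:b2} if $X\in\{f,\pa_nf\}$, and \eqref{eq:b1} with the first estimate in \eqref{eq:Y} if $X=Y_3$.

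Otherwise, one index $\gamma_i$ with $i\ge1$ has length at least $N-3$, and all the others, including $\gamma_0$, have length at most $3$. We use the first estimate in \eqref{eq:Y} for this factor and the second for the other factors $Y$. We then apply \eqref{eq:b3} and \eqref{eq:low} if $X\in\{f,\pa_nf\}$, and \eqref{eq:b1} if $X=Y_3$.

In both cases exactly one factor is measured in $\DD$, and the other $k$ factors are measured by $\Lambda$.

\textbf{Step 3. Differences.}
The derivative of $J$ at $f$ in a direction $h$ is bounded by terms of the form \eqref{eq:term} in which one of the $k+1$ factors is computed from $h$. Step 2 and $\eps\Lambda(f)\le1$ therefore give
\[
\|DJ(f)h\|_\JJ\ls\Lambda(f)\|h\|_\DD+\Lambda(h)\|f\|_\DD .
\]
Integration along the segment from $g$ to $f$ proves \eqref{eq:Jlip}. Taking $g=0$ and $g=Pf$, and using \eqref{eq:Lambda} and $\|f\|_\DD\ls\|f\|_\HH+\|f^\perp\|_\DD$, we obtain \eqref{eq:J}.
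\end{proof}

\subsection{Local conservation laws and the energy inequality}

By a solution of \eqref{eq:f} we mean a distributional solution in $C_t\HH\cap L^2_{t,\rm loc}\DD$. The next result is proved in Appendix \ref{app:local}, where we also justify the energy identities used below.

\begin{proposition}\label{prop:local}
There is $\delta_0>0$ such that, if $\eps\|f_0\|_\HH\le\delta_0$, then \eqref{eq:f} has a solution on $[0,\eps^2]$ with $f(0)=f_0$ and $\eps\Lambda(f)\le\delta_1$. As long as $\eps\|f\|_\HH\le\delta_0$, a solution is unique and preserves the inequality $1+\eps f\ge0$.
\end{proposition}

Let
\[
A=v\otimes v-\frac{|v|^2}3I,\qquad B=\frac{|v|^2-5}2\,v,\qquad \Sigma(u)=\nabla_xu+(\nabla_xu)^T-\frac23(\nabla_x\cdot u)I .
\]
The moments $\mathsf a=\la A,f\ra$ and $\mathsf b=\la B,f\ra$ depend only on $f^\perp$. By \eqref{eq:cons},
\begin{equation}\label{eq:laws}
\begin{cases}
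\eps\pa_t\rho+\nabla_x\cdot u=0,\\
\eps\pa_tu+\nabla_x(\rho+\theta)+\nabla_x\cdot\mathsf a=0,\\
\frac32\eps\pa_t\theta+\nabla_x\cdot u+\nabla_x\cdot\mathsf b=0 .
\end{cases}
\end{equation}
The dissipation functional is
\[
\cD=\frac1{\eps^2}\|f^\perp\|_\DD^2+\cD_{\rm mac},\qquad \cD_{\rm mac}=\|\nabla_x(\rho,u,\theta)\|_{H^{N-1}}^2 .
\]
The inequality $\|\phi\|_{L^\infty}\ls\|\nabla\phi\|_{H^1}$ shows that
\begin{equation}\label{eq:KD}
\cK(f)^2\ls\|(\rho,u,\theta)\|_{W^{N-2,\infty}}^2\ls\cD_{\rm mac}.
\end{equation}

\begin{proposition}\label{prop:energy}
There are $\delta_2\in(0,\delta_0]$, $\lambda>0$ and a functional $\cE\simeq\|f\|_\HH^2$ such that every solution with $\eps\|f\|_\HH\le\delta_2$ satisfies
\begin{equation}\label{eq:energy}
\ddt\cE+\lambda\cD\le C\,\cK(f)^2\,\cE .
\end{equation}
All constants are independent of $\eps\in(0,1]$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Spatial derivatives.}
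Let
\[
\cE_x=\sum_{|\alpha|\le N}\|\pa_x^\alpha f\|_M^2,\qquad \cD_x=\frac1{\eps^2}\sum_{|\alpha|\le N}\|\pa_x^\alpha f^\perp\|_D^2 .
\]
By \eqref{eq:cons}, the term $\Div J$ pairs only with $f^\perp$. Hence \eqref{eq:coer} and \eqref{eq:dual} give
\begin{equation}\label{eq:E1}
\ddt\cE_x+\lambda\cD_x\le C\|J\|_\JJ^2 .
\end{equation}

\textbf{Step 2. Macroscopic dissipation.}
Pairing \eqref{eq:f} with $A$ and $B$, we get
\[
\eps\pa_t\mathsf a+\Sigma(u)=R_1,\qquad \eps\pa_t\mathsf b+\tfrac52\nabla_x\theta=R_2,\qquad \|(R_1,R_2)\|_{H^{N-1}}\ls\cD_x^{1/2}+\|J\|_\JJ .
\]
Let $(\cdot,\cdot)$ be the inner product of $H^{N-1}$, and set
\[
\mathcal I=(\mathsf a,\nabla_xu)+(\mathsf b,\nabla_x\theta)+\sigma(u,\nabla_x\rho),\qquad |\mathcal I|\ls\cE_x ,
\]
where $\sigma>0$ is small. We have $(\Sigma(u),\nabla_xu)\ge\|\nabla_xu\|_{H^{N-1}}^2$. By \eqref{eq:laws},
\[
\eps\ddt(u,\nabla_x\rho)=-\|\nabla_x\rho\|_{H^{N-1}}^2-(\nabla_x\theta+\nabla_x\cdot\mathsf a,\nabla_x\rho)+\|\nabla_x\cdot u\|_{H^{N-1}}^2 .
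\]
In the terms $(\mathsf a,\eps\pa_t\nabla_xu)$ and $(\mathsf b,\eps\pa_t\nabla_x\theta)$ we integrate by parts and use \eqref{eq:laws}. They are bounded by $C\cD_x^{1/2}(\cD_{\rm mac}+\cD_x)^{1/2}$. For $\sigma$ small, we obtain
\begin{equation}\label{eq:E2}
\eps\ddt\mathcal I+\lambda\cD_{\rm mac}\le C\cD_x+C\|J\|_\JJ^2 .
\end{equation}

\textbf{Step 3. Weights and velocity derivatives.}
The function $f^\perp$ solves \eqref{eq:lin} with $j=J$ and $G=P(v\cdot\nabla_xf)-v\cdot\nabla_xPf$. This $G$ is a polynomial in $v$ whose coefficients are moments of $\nabla_xf$. For $|\alpha|\le N-1$ we therefore have
\[
\|\la v\ra^{1/2}w_\gamma\pa^\gamma G\|_M^2\ls\cD_{\rm mac}+\cD_x .
\]
For $0\le k\le N$, let $\cE_k$ and $\cD_k$ be the sums of $\|w_\gamma\pa^\gamma f^\perp\|_M^2$ and $\eps^{-2}\|\pa^\gamma f^\perp\|_{D,w_\gamma}^2$, respectively, over $|\gamma|\le N$ with $|\beta|=k$ and $|\alpha|\le N-1$. The remaining indices have $|\alpha|=N$, $\beta=0$ and $w_\gamma=1$, so they are covered by Step 1. Lemma \ref{lem:lin} gives
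\begin{equation}\label{eq:E3}
\ddt\cE_k+\lambda\cD_k\le C\Big(\cD_x+\cD_{\rm mac}+\sum_{l<k}\cD_l+\|J\|_\JJ^2\Big).
\end{equation}

Choose successively $1\gg\eta\gg\eta_0\gg\dots\gg\eta_N>0$, and put $\cE=\cE_x+\eta\eps\mathcal I+\sum_k\eta_k\cE_k$. Then $\cE\simeq\|f\|_\HH^2$. By \eqref{eq:E1}--\eqref{eq:E3} and \eqref{eq:J}, after decreasing $\lambda$,
\[
\ddt\cE+2\lambda\cD\le C\|J\|_\JJ^2\le C\cK(f)^2\cE+C\eps^2\|f\|_\HH^2\,\cD .
\]
The last term is absorbed when $\delta_2$ is small.
\end{proof}

\begin{corollary}\label{cor:small}
There is $\delta_{\rm in}>0$ such that, for all $0<\eps\le1$ and $\|f_0\|_\HH\le\delta_{\rm in}$, the solution is global and
\[
\sup_{t\ge0}\|f(t)\|_\HH^2+\int_0^\infty\cD\dd t\le C\|f_0\|_\HH^2 .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:KD} and \eqref{eq:energy}, $\ddt\cE+(\lambda-C\cE)\cD\le0$. If $\cE$ is small initially, it is therefore nonincreasing, and Proposition \ref{prop:local} can be applied repeatedly.
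\end{proof}

\section{Dispersion and macroscopic constraints}\label{sec:disp}

\subsection{The a priori interval}

We now work under the hypotheses of Theorem \ref{thm:main}. Let
\[
f^{\rm NS}=\fu\cdot v+\vartheta\,\frac{|v|^2-5}2,\qquad K_0=\|\cK(f^{\rm NS})\|_{L^2(0,T)} .
\]
By \eqref{eq:reg} and \eqref{eq:KD}, $K_0$ is finite. Assume $\eps_0R<\delta_2$. Let $T_\eps\in(0,T]$ be the supremum of the times $t<T$ such that the solution exists on $[0,t]$ and
\begin{equation}\label{eq:boot}
\sup_{[0,t]}\eps\|f\|_\HH\le\delta_2,\qquad \|\cK(f)\|_{L^2(0,t)}\le K_0+1 .
\end{equation}
Proposition \ref{prop:energy} and Gr\"onwall's lemma give
\begin{equation}\label{eq:apriori}
\sup_{0\le t<T_\eps}\|f(t)\|_\HH^2+\int_0^{T_\eps}\cD\dd t\le CR^2e^{C(K_0+1)^2}.
\end{equation}
From now on, time norms are taken over $(0,T_\eps)$. Constants may depend on $R$, on $\delta$ and on the norms in \eqref{eq:reg}, but not on $\eps$ or $T_\eps$.

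\subsection{Incompressibility and the Boussinesq relation}

The two constraints of the limiting system are measured by the acoustic variable
\[
z=\big(r,(I-\PP)u\big),\qquad r=\rho+\theta .
\]
We use the Strichartz estimate for the wave equation in $\R^3$ \cite{GV95}: for $2<p<\infty$ and $\frac1p+\frac3\ell=\frac12$,
\begin{equation}\label{eq:Str}
\|e^{it|\nabla|}\phi\|_{L^p(\R;L^\ell(\R^3))}\le C_p\|\nabla\phi\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:ac}
For every $0<\delta<1/2$, we have $\|z\|_{L^2_tW^{1,\infty}_x}\le C\eps^\delta$.
\end{lemma}

\begin{proof}
Let $c_s=\sqrt{5/3}$ and $Z=r+ic_s|\nabla|^{-1}\nabla_x\cdot u$. By \eqref{eq:laws},
\[
\pa_tZ-\frac{ic_s}\eps|\nabla|Z=G_{\rm ac}:=-\frac1\eps\Big(\frac23\nabla_x\cdot\mathsf b+ic_s|\nabla|^{-1}\nabla_x\cdot(\nabla_x\cdot\mathsf a)\Big).
\]
Moreover, $\|\nabla Z\|_{H^2}+\|\nabla G_{\rm ac}\|_{H^2}\ls\cD^{1/2}$.

The source is only square integrable in time, so we work on unit intervals. For each integer $0\le k<T_\eps$, let $I_k=[k,k+1]\cap[0,T_\eps)$. Put $t_0=0$ and $I_{-1}=\emptyset$. For $k\ge1$, choose $t_k\in I_{k-1}$ with $\cD(t_k)\le\int_{I_{k-1}}\cD$. Take $p=1/\delta$ in \eqref{eq:Str}. Rescaling time produces a factor $\eps^\delta$, and Duhamel's formula from $t_k$ gives
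\[
\|Z\|_{L^p(I_k;W^{2,\ell})}\ls\eps^\delta\Big(\|\nabla Z(t_k)\|_{H^2}+\int_{I_{k-1}\cup I_k}\|\nabla G_{\rm ac}\|_{H^2}\dd t\Big).
\]
The variable $z$ is recovered from $Z$ by Riesz transforms, and $W^{2,\ell}\subset W^{1,\infty}$ because $6<\ell<\infty$. Therefore
\[
\|z\|_{L^2(I_k;W^{1,\infty})}^2\ls\eps^{2\delta}\Big(\mathbf 1_{\{k=0\}}\|f_0\|_\HH^2+\int_{I_{k-1}\cup I_k}\cD\dd t\Big).
\]
We sum over $k$ and use \eqref{eq:apriori}.
\end{proof}

\section{Derivation of the incompressible Navier--Stokes--Fourier system}\label{sec:NSF}

\subsection{Auxiliary equations and constitutive relations}

As in \cite{CHH26}, we invert $L$ in the dissipation space. Here this space is not contained in $L^2_M$, and the weights in $\HH$ and $\DD$ will make up for that.

\begin{lemma}\label{lem:aux}
There are unique $\widetilde A$ and $\widetilde B$, with finite $D$-norm and $P\widetilde A=P\widetilde B=0$, such that
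\begin{equation}\label{eq:aux}
\fB(\widetilde A,c)=\la A,c\ra,\qquad \fB(\widetilde B,c)=\la B,c\ra\qquad\text{whenever }|c|_D<\infty .
\end{equation}
The numbers
\begin{equation}\label{eq:nukappa}
\nu=\frac1{10}\sum_{i,j}\la\widetilde A_{ij},A_{ij}\ra,\qquad \kappa=\frac2{15}\sum_i\la\widetilde B_i,B_i\ra
\end{equation}
are positive. For $h=Pf$,
\begin{equation}\label{eq:transport}
\la\widetilde A,v\cdot\nabla_xh\ra=\nu\Sigma(u),\qquad \la\widetilde B,v\cdot\nabla_xh\ra=\tfrac52\kappa\nabla_x\theta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:coer}, $\fB$ is continuous and coercive on the Hilbert space $\{c:|c|_D<\infty,\ Pc=0\}$. By \eqref{eq:Dlow}, pairing with a polynomial is continuous there. The Lax--Milgram theorem gives $\widetilde A$ and $\widetilde B$. Both sides of \eqref{eq:aux} vanish for $c\in\cN$, so \eqref{eq:aux} holds in general. Taking $c$ to be a component of $\widetilde A$ or $\widetilde B$ shows that $\nu,\kappa>0$.

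The form $\fB$ is invariant under $O(3)$. By uniqueness, $\widetilde A$ and $\widetilde B$ transform like $A$ and $B$, and $\widetilde A$ is symmetric and traceless. Hence
\[
\la\widetilde A_{ij},A_{kl}\ra=\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad \la\widetilde B_i,B_j\ra=\tfrac52\kappa\delta_{ij},
\]
and the mixed pairings vanish by parity. Since $v\cdot\nabla_xh-A:\nabla_xu-B\cdot\nabla_x\theta\in\cN$, we obtain \eqref{eq:transport}.
\end{proof}

Write $\widetilde{\mathsf a}=\la\widetilde A,f\ra$ and $\widetilde{\mathsf b}=\la\widetilde B,f\ra$. By \eqref{eq:Dlow}, if $\widetilde X$ is $\widetilde A$ or $\widetilde B$, then
\begin{equation}\label{eq:pair}
|\la\widetilde X,c\ra|\ls|\la v\ra^{1/2}c|_M\ls|c|_{D,\la v\ra}.
\end{equation}
Since $w_{(\alpha,0)}\ge\la v\ra^6$ for $|\alpha|\le4$, it follows that
\begin{equation}\label{eq:tilde}
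\|(\widetilde{\mathsf a},\widetilde{\mathsf b})\|_{H^4}\ls\min\{\|f\|_\HH,\|f^\perp\|_\DD\}.
\end{equation}

\begin{proposition}\label{prop:flux}
On $(0,T_\eps)$,
\begin{align}
\frac1\eps\mathsf a&=u\otimes u-\frac{|u|^2}3I-\nu\Sigma(u)-\eps\pa_t\widetilde{\mathsf a}+E_A,\label{eq:fluxA}\\
\frac1\eps\mathsf b&=\frac52(\theta u-\kappa\nabla_x\theta)-\eps\pa_t\widetilde{\mathsf b}+E_B,\label{eq:fluxB}
\end{align}
where $\|(E_A,E_B)\|_{L^2_tH^1_x}\le C\eps$.
\end{proposition}

\subsection{Computation of the fluxes}

We first expand along the equilibrium manifold. Let $h\in\cN$. For small $\tau$, the function $Me^{\tau h}$ is a Maxwellian. Since $\pa_nh$ is constant on each plane $n\cdot v=s$,
\[
\sW(e^{\tau h})=\tau\Big(\overline{e^{\tau h}}\;e^{\tau h}\,\pa_nh-e^{\tau h}\;\overline{e^{\tau h}\pa_nh}\Big)=0 .
\]
We expand in $\tau$ with the help of \eqref{eq:Wexp}. The first two orders give
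\begin{equation}\label{eq:manifold}
\sD h=0,\qquad \sW(h)=-\tfrac12\sD(h^2).
\end{equation}
These identities hold for each direction $n$, before the screening factor is applied. The first removes the term $S_1\sD h$, which contains the first variation of the dielectric function. The second turns the remaining quadratic term into the linearized operator applied to $h^2$.

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Take $h=Pf$. By \eqref{eq:LJ} and \eqref{eq:manifold},
\[
\Div J(f)=-\tfrac12L(h^2)+\Div J_{\rm rem},\qquad J_{\rm rem}=J(f)-J(h)+\eps\,m\,S_1[h]\,\sW(h),
\]
where $S_1[h]$ is $S_1$ computed from $h$. The function $\sW(h)$ is a polynomial in $(n,v)$ whose coefficients are quadratic in $(\rho,u,\theta)$. By \eqref{eq:Y}, $|S_1[h]|+|\nabla_xS_1[h]|\ls\cK(f)$. Hence \eqref{eq:J}, \eqref{eq:KD} and \eqref{eq:apriori} give
\begin{equation}\label{eq:Jrem}
\sum_{|\alpha|\le1}\|\pa_x^\alpha J_{\rm rem}\|_*\ls\|f\|_\HH\big(\|f^\perp\|_\DD+\eps\cK(f)^2\big)\ls\eps\,\cD^{1/2}.
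\end{equation}

Let $X$ be $A$ or $B$. We pair \eqref{eq:f} with $\widetilde X$. This is legitimate by \eqref{eq:dual}, \eqref{eq:pair} and the density of $C_c^\infty$ for the $D$-norm. Using \eqref{eq:aux}, we find
\[
\frac1\eps\la X,f\ra=\frac12\la X,h^2\ra-\la\widetilde X,v\cdot\nabla_xh\ra-\eps\pa_t\la\widetilde X,f\ra+E_X,
\]
where
\[
E_X=\la\widetilde X,\Div J_{\rm rem}\ra-\la\widetilde X,v\cdot\nabla_xf^\perp\ra .
\]
By \eqref{eq:dual}, \eqref{eq:Jrem} and \eqref{eq:pair}, $\|E_X\|_{H^1}\ls\eps\cD^{1/2}$. Thus \eqref{eq:apriori} gives the bound on the remainders. The transport terms are given by \eqref{eq:transport}. Finally, the Gaussian moments give
\[
\tfrac12\la A,h^2\ra=u\otimes u-\tfrac13|u|^2I,\qquad \tfrac12\la B,h^2\ra=\tfrac52\theta u . \qedhere
\]
\end{proof}

\subsection{Passage to the limit}

We now complete the proof of Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Step 1. The corrected fluid equations.}
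By \eqref{eq:laws},
\[
\pa_t\PP u+\frac1\eps\PP\nabla_x\cdot\mathsf a=0,\qquad \pa_tq+\frac2{5\eps}\nabla_x\cdot\mathsf b=0 .
\]
We insert \eqref{eq:fluxA} and \eqref{eq:fluxB}, and note that $\PP\nabla_x\cdot\Sigma(u)=\Delta_x\PP u$. The temperature $\theta=q+\frac25r$ has an acoustic part that need not be small in $L^2_x$. We remove it from the diffusion term by the momentum equation:
\[
\nabla_x\theta=\nabla_xq-\tfrac25\big(\eps\pa_tu+\nabla_x\cdot\mathsf a\big).
\]
Collecting the time derivatives, we define
\[
U=\PP u-\eps\PP\nabla_x\cdot\widetilde{\mathsf a},\qquad \Theta=q-\tfrac25\eps\nabla_x\cdot(\widetilde{\mathsf b}-\kappa u).
\]
These functions satisfy
\begin{equation}\label{eq:approx}
\begin{cases}
\pa_tU+\PP\nabla_x\cdot(U\otimes U)-\nu\Delta_xU=\PP\nabla_x\cdot G_1,\\
\pa_t\Theta+\nabla_x\cdot(\Theta U)-\kappa\Delta_x\Theta=\nabla_x\cdot G_2,
\end{cases}
\end{equation}
with
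\begin{align*}
G_1&=U\otimes U-u\otimes u+\nu\nabla_x(\PP u-U)-E_A,\\
G_2&=\Theta U-\theta u+\kappa\nabla_x(q-\Theta)-\tfrac25\big(E_B+\kappa\nabla_x\cdot\mathsf a\big).
\end{align*}
By \eqref{eq:tilde} and \eqref{eq:apriori},
\begin{equation}\label{eq:corr}
\|(U-\PP u,\;\Theta-q)\|_{L^\infty_tH^3_x\cap L^2_tH^3_x}\ls\eps .
\end{equation}
Together with Lemma \ref{lem:ac}, this gives $\|(u-U,\theta-\Theta)\|_{L^2_tW^{1,\infty}_x}\ls\eps^\delta$. The functions $u,\theta,U,\Theta$ are bounded in $L^\infty_tH^1_x$, and $\|\mathsf a\|_{L^2_tH^2_x}\ls\eps$. Hence Proposition \ref{prop:flux} yields
\begin{equation}\label{eq:force}
\|(G_1,G_2)\|_{L^2_tH^1_x}\ls\eps^\delta .
\end{equation}

\medskip
\noindent\textbf{Step 2. Stability.}
Let $W=U-\fu$ and $\omega=\Theta-\vartheta$. Subtracting \eqref{eq:NSF} from \eqref{eq:approx}, we get
\[
\pa_tW-\nu\Delta_xW=\PP\nabla_x\cdot(G_1-W\otimes U-\fu\otimes W),\qquad
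\pa_t\omega-\kappa\Delta_x\omega=\nabla_x\cdot(G_2-\omega U-\vartheta W).
\]
The $H^1$ energy estimate for the heat equation gives
\[
\ddt\|(W,\omega)\|_{H^1}^2+\min\{\nu,\kappa\}\|\nabla_x(W,\omega)\|_{H^1}^2\ls\|(U,\fu,\vartheta)\|_{W^{1,\infty}}^2\|(W,\omega)\|_{H^1}^2+\|(G_1,G_2)\|_{H^1}^2 .
\]
We have $\|U\|_{W^{1,\infty}}\ls\|\nabla_x u\|_{H^2}+\|U-\PP u\|_{H^3}$. By \eqref{eq:reg}, \eqref{eq:apriori} and \eqref{eq:corr}, the coefficient $\|(U,\fu,\vartheta)\|_{W^{1,\infty}}^2$ is therefore bounded in $L^1_t$. The initial error is at most $e_0+C\eps$. Gr\"onwall's lemma and \eqref{eq:force} imply
\begin{equation}\label{eq:stab}
\|(W,\omega)\|_{L^\infty_tH^1_x}+\|\nabla_x(W,\omega)\|_{L^2_tH^1_x}\ls\eps^\delta+e_0 .
\end{equation}
In particular, $\|(W,\omega)\|_{L^2_tL^\infty_x}\ls\eps^\delta+e_0$. Now
\[
Pf-f^{\rm NS}=(u-\fu)\cdot v+r+(\theta-\vartheta)\frac{|v|^2-5}2,\qquad \sup_x|f^\perp|_M\ls\|f^\perp\|_\DD .
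\]
Thus \eqref{eq:apriori}, Lemma \ref{lem:ac}, \eqref{eq:corr} and \eqref{eq:stab} prove \eqref{eq:main1}--\eqref{eq:main4} with $T_\eps$ in place of $T$.

\medskip
\noindent\textbf{Step 3. Continuation.}
Let $\tau=2/(N-2)$. We apply the interpolation inequality
\[
\|\phi\|_{W^{N-4,\infty}}\ls\|\phi\|_{L^\infty}^{\tau}\|\phi\|_{W^{N-2,\infty}}^{1-\tau}
\]
to the moments of $f-f^{\rm NS}$. By \eqref{eq:KD}, \eqref{eq:apriori} and \eqref{eq:reg}, their $W^{N-2,\infty}$ norms are bounded in $L^2_t$. Step 2 with $\delta=1/4$ and H\"older's inequality give
\[
\|\cK(f)\|_{L^2(0,T_\eps)}\le K_0+C(\eps^{1/4}+e_0)^\tau .
\]
Choose $\eps_0$ so small that the right-hand side is at most $K_0+\frac12$, and that \eqref{eq:apriori} gives $\eps\|f\|_\HH\le\delta_2/2$ on $[0,T_\eps)$. If $T_\eps<T$, then Proposition \ref{prop:local} extends the solution beyond $T_\eps$, and \eqref{eq:boot} remains true for a short time by continuity. This contradicts the definition of $T_\eps$. Hence $T_\eps=T$. Uniqueness and nonnegativity follow from Proposition \ref{prop:local}, and Theorem \ref{thm:main} is proved. \qed

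\appendix
\section{Local existence and nonnegativity}\label{app:local}

We prove Proposition \ref{prop:local}. On the interval $[0,\eps^2]$, set
\[
\|g\|_{\mathsf X}^2=\sup_t\|g\|_\HH^2+\frac1{\eps^2}\int\|g\|_\DD^2\dd t .
\]

\subsection{The linear problem}
Consider \eqref{eq:lin} with $G=0$ and $g(0)=g_0$. Add the inequalities of Lemma \ref{lem:lin}, with coefficients that decrease quickly in $|\beta|$. The terms $\mathcal X_\gamma$ with $\beta\ne0$ are absorbed, and the others are bounded by $C\|g\|_\HH^2$. Gr\"onwall's lemma gives
\begin{equation}\label{eq:maxreg}
\|g\|_{\mathsf X}\le C\big(\|g_0\|_\HH+\|j\|_{L^2_t\JJ}\big),
\end{equation}
with $C$ independent of $\eps$.

To construct $g$, first let $g_0$ and $j$ be smooth and compactly supported. Add $\varsigma\mathsf Og$ to the right-hand side, where $\mathsf O=\Delta_v-v\cdot\nabla_v$ and $0<\varsigma\le1$. After a Fourier transform in $x$, the equation is linear and uniformly parabolic in $v$. Its nonlocal part is of lower order, by the proof of Lemma \ref{lem:Lw}. It therefore has a solution with $\sqrt Mg$ in the Schwartz class. We have
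\[
\pa_v^\beta\mathsf O=(\mathsf O-|\beta|)\pa_v^\beta,\qquad \la\mathsf Oc,w^2c\ra\le C|wc|_M^2 .
\]
Hence \eqref{eq:maxreg} holds uniformly in $\varsigma$, and for every value of $N$. Letting $\varsigma\to0$ gives a solution of \eqref{eq:lin} in the same Schwartz class.

By density and \eqref{eq:maxreg}, for every $g_0\in\HH$ and $j\in L^2_t\JJ$ there is a solution in $C_t\HH\cap L^2_t\DD$. It is unique in this class by the unweighted $L^2$ estimate, since $v\cdot\nabla_xg\in L^2_tL^2_xL^2_M$. Thus every solution is an $\mathsf X$-limit of smooth ones. In the time-integrated energy identities of Section \ref{sec:uniform}, the leading transport term cancels, and all remaining terms are continuous with respect to $\|g\|_{\mathsf X}$ and $\|j\|_{L^2_t\JJ}$. These identities therefore hold for every solution.

\subsection{The nonlinear problem}
If $\eps\|f\|_{\mathsf X}$ and $\eps\|g\|_{\mathsf X}$ are small, then \eqref{eq:Jlip} and \eqref{eq:Lambda} give
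\begin{equation}\label{eq:contr}
\|J(f)-J(g)\|_{L^2_t\JJ}\le C\eps\big(\|f\|_{\mathsf X}+\|g\|_{\mathsf X}\big)\|f-g\|_{\mathsf X}.
\end{equation}
Consider the map that sends $f$ to the solution of \eqref{eq:lin} with $j=J(f)$, $G=0$ and initial value $f_0$. By \eqref{eq:maxreg} and \eqref{eq:contr}, it is a contraction on the ball $\|f\|_{\mathsf X}\le2C\delta_0/\eps$ when $\delta_0$ is small. Its fixed point is the required solution.

Suppose two solutions agree at a time at which $\eps\|f\|_\HH\le\delta_0$. On a sufficiently short interval after that time, both satisfy $\eps\|f\|_{\mathsf X}\le2\delta_0$. By \eqref{eq:maxreg} and \eqref{eq:contr}, they coincide there. This proves uniqueness.

Finally, \eqref{eq:QRadon} can be written as $Q(F)=\nabla_v\cdot(\mathbf a\nabla_vF-\mathbf bF)$, where
\[
\mathbf a=\int_{\Sp}n\otimes n\,S_F\,(m+\eps m^{1/3}Y_2)\dd n,\qquad \mathbf b=\int_{\Sp}n\,S_F\,\pa_s\cR F\dd n .
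\]
By \eqref{eq:sphere} and \eqref{eq:Y}, the matrix $\mathbf a$ is nonnegative when $\delta_0$ is small, and $\mathbf a$, $\mathbf b$ and $\nabla_v\cdot\mathbf b$ are bounded. The negative part of $F$ satisfies $F_-\le\eps M|f|$, and it belongs to $H^1_{x,v}$ with any polynomial weight in $v$. Testing \eqref{eq:LB} with $F_-$ gives
\[
\ddt\|F_-\|_{L^2_{x,v}}^2\le C\eps^{-2}\|F_-\|_{L^2_{x,v}}^2 .
\]
Hence $F_-$ vanishes if it vanishes initially. \qed

\end{document}
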